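\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Av}{Av}

\title[Stefan problem for two-layer facilitated exclusion]{Stefan problem for two-layer facilitated exclusion processes in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive a free boundary problem, in every dimension, from a class of exclusion processes with an active-absorbing phase transition. Particles move freely in an upper layer and settle in a lower layer, which they may leave only if a local constraint holds. In the basic example a settled particle is released only if all its neighbors are occupied, and the ergodic configurations are those whose holes are isolated. We allow any finite range covering constraint and any finite range interaction. No mixing condition is assumed and the constraint is not softened. Absorbing states exist up to a jamming density $\rho_J$, which may exceed the critical density $\rho_c$. We prove that a region which has been activated never jams again on the diffusive scale, and we obtain an equation satisfied by all limit points, for arbitrary initial distributions. The density converges to the solution of a Stefan problem as soon as every supercritical component of the initial profile exceeds $\rho_J$ somewhere. The value $\rho_J$ in this condition cannot be lowered.
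\end{abstract}

\maketitle

\section{Introduction}

A hydrodynamic limit describes the large scale evolution of the density of a particle system by a partial differential equation \cite{KL}. For conserved lattice gases with an active-absorbing phase transition \cite{RPV}, the expected equation is a \emph{Stefan problem}: the density diffuses where it exceeds a critical value $\rho_c$, and this region invades a frozen one.

The one-dimensional \emph{facilitated exclusion process} (FEP) is the best understood example. Blondel, Erignoux, Sasada and Simon \cite{BESS} proved its hydrodynamic limit for supercritical profiles. They had to control transient states, and to work with non-product invariant measures, carried by the configurations with isolated holes. They also predicted the Stefan problem, which was derived in \cite{BES}; see \cite{DES,BEKL} for later developments. In dimension $d\geq2$ the Stefan problem is supported by simulations \cite{ERSS}. For one version of the FEP, Kim, Lee and Seo \cite{KLS} recently located the threshold for a unique recurrent class and estimated transience times. Their work displays a feature that is absent when $d=1$: absorbing and active states exist at the same densities.

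In this article we consider facilitated exclusion on two copies of $\Z^d$. As in activated random walks \cite{Ro}, a particle is either \emph{mobile} or \emph{settled}. Mobile particles perform symmetric exclusion and settle on vacant sites. A settled particle becomes mobile only if it is facilitated by the settled particles around it. We treat all rules of covering type, with an arbitrary finite range interaction. Our main result is that, in every dimension, the density follows
\[
\partial_t\rho=\Delta a(\rho),\qquad a(\rho)=0\ \text{ if and only if }\ \rho\leq\rho_c,
\]
for every sequence of initial distributions whose profile satisfies a simple macroscopic condition. Without that condition, we show that every limit point solves a version of this equation with memory.

\medskip

Stefan problems in dimension $d\geq2$ have been derived from internal DLA \cite{GQ} and from two-species systems with annihilation \cite{Fu,DFPV,Ha}. Rezakhanlou \cite{Re} showed that the entropy method of \cite{GPV} tolerates equilibrium phase transitions in gradient systems, while the non-gradient theory of \cite{VY} assumes mixing. For kinetically constrained gases, a common way to deal with blocked configurations is to add a small unconstrained dynamics \cite{GLT,Sh}. To our knowledge, no free boundary limit was known in $d\geq 2$ for an exclusion process whose absorbing states persist above its critical density. Three obstacles appear.

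First, the density does not determine the local stationary state. At densities between $\rho_c$ and a jamming density $\rho_J$, the Gibbs state competes with absorbing configurations, and the Dirichlet form vanishes on both. The one-block estimate therefore says only that the density of mobile particles is either $a(\rho)$ or $0$. Choosing between the two is a dynamical question. We show that an active region cannot jam, because jamming raises the free energy, and free energy is not brought in fast enough. This is the main new point of the paper.

Secondly, the advance of the free boundary is irreversible, so that the usual global bound on the Dirichlet form is unavailable. We use the \emph{odometer}, that is, the time spent at each site by mobile particles; compare its role in \cite{LP}. It is asymptotically continuous down to the lattice scale. It follows that the region where it is macroscopically positive contains not a single transient defect. In that region we prove a local entropy inequality in the spirit of Holley and Stroock \cite{HS} and Fritz \cite{Fr}. We need it for the process conditioned on its future.

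Thirdly, the Gibbs measures may have phase transitions. In the basic example they are those of the hard-core gas, which crystallizes when $d\geq2$ \cite{Do}. We use no information on these measures beyond the existence of the pressure. In its place we show that a small density of mobile particles is enough to rearrange almost all of a large block.

Let us say clearly what is not covered. The upper layer makes our processes gradient and, at the same time, reversible on the ergodic set. The single-layer rules of \cite{RPV,ERSS,KLS} are not reversible when $d\geq2$, their stationary states are not explicit, and we do not prove the Stefan problem for them.

\medskip

Section \ref{sec:model} contains the model and the results. Section \ref{sec:odometer} introduces the odometer. In Section \ref{sec:hydro} we deduce the theorems from three properties of the limit points. Section \ref{sec:ensembles} studies the ergodic classes in a block, and Section \ref{sec:replacement} proves the three properties.

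\section{Model and results}\label{sec:model}

\subsection{Notations and conventions}
\begin{itemize}
\item The dimension $d\geq1$ and a time horizon $T>0$ are fixed. We write $\T_N=(\Z/N\Z)^d$ and $\T=(\R/\Z)^d$. Distances are measured in the supremum norm.
\item $Q(x,r)\subset\T$ is the closed cube of center $x$ and radius $r$. For $Q\subset\T$, we let $NQ=\{y\in\T_N:y/N\in Q\}$. The symbol $\Av$ denotes a uniform average.
\item $\mc M$ is the set of measurable functions $\T\to[0,2]$, with the weak topology of $L^2(\T)$. It is compact and metrizable. Functions on $\T_N$ are seen as step functions on $\T$.
\item The constants $C$ depend only on $d$ and on the rule of the dynamics. Further dependence is indicated by subscripts, and such constants may also depend on $T$.
\end{itemize}

\subsection{The microscopic dynamics}
Fix an integer $R\geq1$. A \emph{rule} consists of
\begin{itemize}
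\item a translation invariant family of subsets of $\Z^d$, called \emph{cells}, each with at least two sites and with diameter at most $R$;
\item a function $h:\{0,1\}^{\Z^d}\to\R$ whose support has diameter at most $R$.
\end{itemize}
We let $H_\Lambda$ be the sum of the translates of $h$ supported in $\Lambda$, and $H=H_{\T_N}$.

A configuration is a pair $\omega=(\eta,\xi)$ of elements of $\{0,1\}^{\T_N}$. The particles of $\eta$ are settled and those of $\xi$ are mobile. Their numbers are $|\eta|$ and $|\xi|$. Let $\chi_x(\eta)=1$ if every cell containing $x$ has a settled particle at a site other than $x$, and $\chi_x(\eta)=0$ otherwise. A settled particle at $x$ is \emph{facilitated} if $\chi_x(\eta)=1$.

A \emph{move} $\alpha$ is either a nearest neighbor bond $\{x,y\}$ or a site $x$. In the first case $\omega^\alpha$ is obtained by exchanging $\xi_x$ and $\xi_y$, and in the second by exchanging $\eta_x$ and $\xi_x$. The generator is
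\[
\mc L_Nf(\omega)=\sum_\alpha c_\alpha(\omega)\big(f(\omega^\alpha)-f(\omega)\big),
\]
where $c_{\{x,y\}}(\omega)=\mathbf 1_{\{\xi_x\neq\xi_y\}}$ and
\begin{equation}\label{eq:rates}
c_x(\omega)=\xi_x(1-\eta_x)+\eta_x(1-\xi_x)\,\chi_x(\eta)\,e^{H(\eta)-H(\eta-\delta_x)}.
\end{equation}
This is a nearest neighbor exclusion process on $\T_N\times\{0,1\}$. It conserves $|\eta|+|\xi|$.

\subsubsection{Degenerate dynamics}
A cell is \emph{empty} if it contains no settled particle. An empty cell can be filled, but a cell never becomes empty. We say that $\eta$ \emph{covers} $\Lambda$ if no cell contained in $\Lambda$ is empty. The \emph{ergodic set} $\mc E_\Lambda$ consists of the configurations $(\eta,\xi)$ on $\Lambda$ such that $\eta$ covers $\Lambda$.

We call $\eta$ \emph{jammed} if none of its particles is facilitated. Then $(\eta,0)$ is absorbing. Removing particles from a jammed configuration leaves it jammed. With $B_\ell=\{1,\dots,\ell\}^d$, the \emph{critical density} and the \emph{jamming density} are
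\begin{align*}
\rho_c&=\lim_{\ell\to\infty}\ell^{-d}\min\{|\eta|:\eta\text{ covers }B_\ell\},\\
\rho_J&=\lim_{\ell\to\infty}\ell^{-d}\max\{|\eta|:\eta\in\{0,1\}^{\Z^d}\text{ is jammed and supported in }B_\ell\}.
\end{align*}
The limits exist by superadditivity and subadditivity, and the first is also the supremum over $\ell$. We have $\rho_c<1$. A minimal covering is jammed, so $\rho_c\leq\rho_J$.

\subsubsection{Gradient system}
Let $\zeta_x=\eta_x+\xi_x$. The moves at sites do not change $\zeta$, and therefore
\begin{equation}\label{eq:gradient}
\mc L_N\zeta_x=\sum_{y\sim x}(\xi_y-\xi_x).
\end{equation}

\subsubsection{Reversible measures}
A bond is \emph{interior} to $\Lambda$ if both its ends lie in $\Lambda$. A site $x$ is interior to $\Lambda$ if all sites within distance $R$ of $x$ lie in $\Lambda$. Let $\pi_\Lambda(\omega)=e^{-H_\Lambda(\eta)}$. If $\alpha$ is interior to $\Lambda$, $\omega\in\mc E_\Lambda$ and $c_\alpha(\omega)>0$, then $\omega^\alpha\in\mc E_\Lambda$ and
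\begin{equation}\label{eq:db}
\pi_\Lambda(\omega)c_\alpha(\omega)=\pi_\Lambda(\omega^\alpha)c_\alpha(\omega^\alpha).
\end{equation}
Indeed, $\chi_x(\eta)$ does not depend on $\eta_x$, and on $\mc E_\Lambda$ it equals $1$ at every interior site with $\eta_x=0$. The partition function and the pressure of the lower layer are
\[
Z_\ell(\lambda)=\sum_{\eta\text{ covers }B_\ell}e^{\lambda|\eta|-H_{B_\ell}(\eta)},\qquad
p(\lambda)=\lim_{\ell\to\infty}\ell^{-d}\log Z_\ell(\lambda).
\]
A covering of a cube covers all smaller cubes inside it. By subadditivity the limit exists, and
\begin{equation}\label{eq:subadd}
p(\lambda)\leq\ell^{-d}\log Z_\ell(\lambda)+C/\ell\qquad\text{for all }\ell\text{ and }\lambda.
\end{equation}
The function $p$ is convex, with asymptotic slopes $\rho_c$ at $-\infty$ and $1$ at $+\infty$. Hence for $\rho\in(\rho_c,2)$ there is a unique $\lambda\in\R$ such that
\begin{equation}\label{eq:a}
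\rho\in\partial p(\lambda)+\frac{e^\lambda}{1+e^\lambda},\qquad\text{and we set}\qquad a(\rho)=\frac{e^\lambda}{1+e^\lambda}.
\end{equation}
We also set $a=0$ on $[0,\rho_c]$ and $a(2)=1$. Both terms in \eqref{eq:a} are nondecreasing in $\lambda$, so $a$ is nondecreasing and $1$-Lipschitz. It is positive on $(\rho_c,2]$. Each first order phase transition produces an interval on which $a$ is constant.

\begin{example}[Isolated holes]\label{ex:holes}
Let the cells be the nearest neighbor pairs, and $h=0$. A particle is facilitated when its $2d$ neighbors are occupied. Coverings are the configurations with isolated holes, as in \cite{BESS}, and $\rho_c=\frac12$. In a jammed configuration each particle has a hole next to it, so $\rho_J\leq\frac{2d}{2d+1}$. Equality is reached by placing the holes on $\{x:\sum_iix_i\equiv0\bmod 2d+1\}$. When $d=1$, the lower layer at density $\sigma$ has the Gibbs measure of \cite{BESS}, with $e^\lambda=(2\sigma-1)^2/(\sigma(1-\sigma))$.
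\end{example}

\subsection{Main results}
Let $\omega_t=(\eta_t,\xi_t)$ have generator $N^2\mc L_N$ and initial distribution $\mu_N$, and let $\P$ be its law. We denote by $\rho^N_t$ and $m^N_t$ the elements of $\mc M$ given by $\zeta_t$ and $\xi_t$. Our only assumption on $\mu_N$ is that
\begin{equation}\label{eq:initial}
\rho_0^N\longrightarrow\rho_0\quad\text{in probability in $\mc M$, for some profile }\rho_0:\T\to[0,2].
\end{equation}
A \emph{weak solution} of the Stefan problem
\begin{equation}\label{eq:stefan}
\partial_t\rho=\Delta a(\rho),\qquad\rho(0,\cdot)=\rho_0,
\end{equation}
is a continuous path $\rho:[0,T]\to\mc M$ such that $\rho_t=\rho_0+\Delta\int_0^ta(\rho_s)ds$ in the sense of distributions, for all $t$.

\begin{theorem}[Hydrodynamic limit]\label{thm:hydro}
Fix any dimension and any rule. Assume that $\rho_0$ is lower semicontinuous, and that
\begin{equation}\label{eq:seed}
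\text{each connected component of }\{\rho_0>\rho_c\}\text{ contains a point where }\rho_0>\rho_J.
\end{equation}
Then \eqref{eq:stefan} has a unique weak solution $\rho$, and for all $t\in[0,T]$, $\delta>0$ and continuous $G:\T\to\R$,
\[
\lim_{N\to\infty}\P\bigg(\bigg|\frac1{N^d}\sum_{x\in\T_N}G\Big(\frac xN\Big)\zeta_t(x)-\int_\T G\rho_t\bigg|>\delta\bigg)=0.
\]
\end{theorem}

\begin{remark}
The value $\rho_J$ in \eqref{eq:seed} cannot be lowered. Let $\rho_0\leq\rho_J$ be continuous. Pack $\T_N$ with cubes of side $\lfloor\sqrt N\rfloor$ at mutual distance $R+1$, put a densest jammed configuration in each, and remove particles to fit the profile. This gives absorbing states satisfying \eqref{eq:initial}. The constant path solves \eqref{eq:stefan} only if $a(\rho_0)$ is constant.
\end{remark}

Thus an arbitrarily small region above $\rho_J$ sets a whole supercritical component in motion, in zero macroscopic time. This resembles the explosivity of activated random walks \cite{FHJ}. The next statement is its microscopic counterpart.

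\begin{theorem}[Transience time]\label{thm:transience}
In the setting of Theorem \ref{thm:hydro}, the function $u(t,\cdot)=\int_0^ta(\rho_s)ds$ is continuous, and it is positive on $\{\rho_0>\rho_c\}$ for all $t>0$. For every compact $F\subset\{u(t,\cdot)>0\}$,
\[
\lim_{N\to\infty}\P\big(\text{some cell meeting $NF$ is empty at time }t\big)=0.
\]
\end{theorem}

Both theorems follow from a result which needs no condition on the profile. Define the \emph{odometer}
\[
U^N_t(x)=\int_0^t\xi_s(x)\,ds,
\]
and extend it to a continuous function on $[0,T]\times\T$ by multilinear interpolation.

\begin{theorem}[Limit points for arbitrary profiles]\label{thm:limits}
Assume only \eqref{eq:initial}. The laws of $(\rho^N,U^N)$ on $D([0,T],\mc M)\times C([0,T]\times\T)$ are tight. Every limit point $(\rho,u)$ satisfies almost surely $u(0,\cdot)=0$,
\begin{equation}\label{eq:memory}
\rho_t=\rho_0+\Delta u(t,\cdot)\ \text{ for all }t,\qquad\text{and}\qquad\partial_tu=a(\rho)\mathbf 1_{\{u>0\}}\ \text{ a.e.}
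\end{equation}
\end{theorem}

In words, the system is frozen wherever it has never been active, and it obeys the equilibrium relation between density and activity everywhere else.

\section{The odometer}\label{sec:odometer}

The profile $m^N_t$ could a priori oscillate quickly in time. We keep track of it through the measure $\Pi^N(dt,dm)=dt\,\delta_{m^N_t}(dm)$ on the compact space $[0,T]\times\mc M$.

\begin{lemma}\label{lem:tight}
The laws of $(\rho^N,U^N,\Pi^N)$ are tight. For every limit point $(\rho,u,\Pi)$, almost surely, $\rho$ is continuous, $\Pi(dt,dm)=dt\,\nu_t(dm)$ for probability measures $\nu_t$, and
\[
u(t,\cdot)=\int_0^t\bar m_s\,ds,\qquad\rho_t=\rho_0+\Delta u(t,\cdot),\qquad\text{where }\ \bar m_s=\int m\,\nu_s(dm).
\]
In particular $u(t,\cdot)\in H^2(\T)$.
\end{lemma}

\begin{proof}
Let $\Delta_N$ be $N^2$ times the discrete Laplacian. By \eqref{eq:gradient},
\begin{equation}\label{eq:dynkin}
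\zeta_t-\zeta_0=\Delta_NU^N_t+M_t.
\end{equation}
For $g:\T_N\to\R$, the martingale $\sum_yg(y)M_t(y)$ has jumps at most $\max_{y\sim z}|g(y)-g(z)|$, and predictable bracket at most $tN^2\sum_{\{y,z\}}(g(y)-g(z))^2$. Taking $g=N^{-d}G(\cdot/N)$ with $G$ smooth gives all the claims except the tightness of $U^N$.

Fix $\delta\in(0,1)$ and let $g_x=\int_0^\delta e^{\tau\Delta_N}\delta_x\,d\tau$. By \eqref{eq:dynkin},
\[
\big|U^N_t(x)-e^{\delta\Delta_N}U^N_t(x)\big|\leq2\delta+\Big|\sum_yg_x(y)M_t(y)\Big|.
\]
We have $-\Delta_Ng_x=\delta_x-e^{\delta\Delta_N}\delta_x$, and the return probability at time $\tau\leq1$ is at most $C/(N\sqrt\tau)$. Therefore
\[
N^2\sum_{\{y,z\}}(g_x(y)-g_x(z))^2\leq g_x(x)\leq C/N.
\]
By Bernstein's inequality for martingales and a union bound over $x$, the martingale terms vanish in probability, uniformly in $(t,x)$. Since $0\leq U^N\leq T$, the function $e^{\delta\Delta_N}U^N_t$ is Lipschitz in $x/N$ with a constant $C_\delta$. It is $1$-Lipschitz in $t$. Tightness follows because $\delta$ is arbitrary.
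\end{proof}

\begin{lemma}\label{lem:traps}
For $t\in[0,T]$ and $\delta>0$, the probability that some site $x$ has $U^N_t(x)\geq\delta$ and lies in a cell which is empty at time $t$ is at most $N^de^{-\delta N^2}$.
\end{lemma}

\begin{proof}
Such a cell was empty during all of $[0,t]$. So $\eta_s(x)=0$ for $s\leq t$, and no particle has settled at $x$. The compensator of the number of particles settling at $x$ has then reached $N^2U^N_t(x)\geq\delta N^2$ before the first such event. This has probability at most $e^{-\delta N^2}$.
\end{proof}

A \emph{window} is a triple $(s_0,x,r)$ with rational coordinates, where $0<s_0<T$, $x\in\T$ and $0<r<\frac1{20}$. We attach to it the event
\begin{equation}\label{eq:A0}
A_0=\big\{\eta_{s_0}\text{ covers }NQ(x,6r)\big\}.
\end{equation}
From now on we fix a limit point $(\rho,u,\Pi)$, and we work along a subsequence on which the countably many indicators $\mathbf 1_{A_0}$ converge jointly with $(\rho^N,U^N,\Pi^N)$. We denote their limits by $\mathbf e=\mathbf e(s_0,x,r)\in\{0,1\}$.

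Call a window \emph{activated} if $u(s_0,\cdot)>0$ on $Q(x,6r)$. By Lemma \ref{lem:traps} and the portmanteau theorem, almost surely
\begin{equation}\label{eq:activated}
\mathbf e=1\quad\text{for every activated window.}
\end{equation}
As $u$ is continuous, the interiors of the sets $(s_0,T]\times Q(x,r)$, over all activated windows, cover $\{u>0\}$.

\section{Proof of Theorems \ref{thm:hydro}, \ref{thm:transience} and \ref{thm:limits}: Hydrodynamic limits}\label{sec:hydro}

\subsection{Strategy of the proof}
The usual replacement lemma is split into three statements, which are proved in Section \ref{sec:replacement}. Pointwise values of elements of $\mc M$ and of their gradients are defined by Lebesgue differentiation, so that they are jointly measurable.

\begin{proposition}[Energy estimate]\label{prop:energy}
Almost surely, for every activated window,
\[
\int_{s_0}^T\int_{Q(x,2r)}I(t,y)\,dy\,dt<\infty,\qquad\text{where }\ I(t,y)=\int|\nabla\sqrt m\,(y)|^2\,\nu_t(dm).
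\]
\end{proposition}

\begin{proposition}[Active or jammed]\label{prop:dichotomy}
Almost surely, for $\Pi$-almost every $(t,m)$, we have $m(y)\in\{0,a(\rho_t(y))\}$ for almost every $y$ such that $u(t,y)>0$.
\end{proposition}

For the third statement we use the weighted average
\begin{equation}\label{eq:w}
\langle g\rangle_{x,r}=\frac{\int wg}{\int w},\qquad w(y)=\min\Big\{1,\Big(2-\frac{|y-x|}r\Big)_+^2\Big\}.
\end{equation}
For $g\geq0$ it is at most $2^d\Av_{Q(x,2r)}g$.

\begin{proposition}[Persistence of activity]\label{prop:persistence}
For every $\delta>0$ there is $\eps=\eps(\delta)\in(0,1)$ such that the following holds almost surely. For every activated window $(s_0,x,r)$, every rational $\beta\in[\delta,1]$, and $\Pi\otimes\Pi$-almost every pair $((s,m),(t,m'))$ with $s_0<s<t<s+\eps r^2$,
\[
\Av_{Q(x,2r)}|m-\beta|<\eps\quad\Longrightarrow\quad\langle m'\rangle_{x,r}\geq\beta/2.
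\]
\end{proposition}

We shall also use a simple fact. There is a bounded nondecreasing function $\varpi$ with $\varpi(0^+)=0$ such that, for every random variable $X\in[0,2]$ and every $\beta\in[0,1]$,
\begin{equation}\label{eq:level}
|a(EX)-\beta|\leq\varpi\big(E|a(X)-\beta|\big).
\end{equation}
This follows by compactness, because $a$ is continuous and its level sets are intervals.

\subsection{Proof of Theorem \ref{thm:limits}}
Fix a realization for which Lemma \ref{lem:tight} and the three propositions hold, the last one for all rational $\delta$. The function $u$ is nondecreasing in time and $\partial_tu=\bar m$, so $\bar m=0$ a.e.\ on $\{u=0\}$. By Proposition \ref{prop:dichotomy}, it remains to prove that
\[
\mc J=\big\{(t,m,x):u(t,x)>0,\ m(x)=0,\ \rho_t(x)>\rho_c\big\}
\]
is a null set for $\Pi\otimes dx$. Suppose that it is not. We will follow a typical point of $\mc J$ backwards in time, until the odometer around it has decreased by $r^2$.

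\medskip
\noindent\textsc{Step 1 -- Choice of a point.}
Set $I=0$ on $\{u=0\}$. For fixed $t$ and $\gamma>0$, let
\[
J_\gamma(y)=\int_0^tI(\tau,y)\,\mathbf 1_{\{u(t,y)-u(\tau,y)\leq\gamma\}}\,d\tau .
\]
By Proposition \ref{prop:energy}, $I$ is locally integrable on $\{u>0\}$, so $J_\gamma$ is locally integrable on $\{u(t,\cdot)>\gamma\}$. We have $\bar m=0$ a.e.\ on the set $\{(\tau,y):\tau<t,\ u(\tau,y)=u(t,y)\}$. Since $\nabla\sqrt m=0$ a.e.\ on $\{m=0\}$, also $I=0$ a.e.\ on this set. Hence $J_\gamma(y)\downarrow0$ as $\gamma\downarrow0$, for a.e.\ $y$ with $u(t,y)>0$.

By Fubini's theorem we can choose $(t,m^*,x)\in\mc J$ with the following properties:
\begin{itemize}
\item for all rational parameters, the implication in Proposition \ref{prop:persistence} holds for the pair $((s,m),(t,m^*))$, for $\Pi$-a.e.\ $(s,m)$;
\item $x$ is a Lebesgue point of $m^*$, of $\rho_t$, and of $J_{1/n}$ for all large $n$, and $J_{1/n}(x)\to0$.
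\end{itemize}
Let $b=a(\rho_t(x))>0$. Fix a rational $\delta\in(0,b)$, let $\eps=\eps(\delta)$, and fix a rational $\beta\in[\delta,1]$ with $|\beta-b|<\eps/2$.

\medskip
\noindent\textsc{Step 2 -- A cylinder with small energy.}
For small rational $r$, pick a rational point $x_r\in Q(x,r)$. Write $Q=Q(x_r,2r)$ and $\langle\cdot\rangle=\langle\cdot\rangle_{x_r,r}$. Since $u(t,x)>0=u(0,x)$, there is $s_r\in(0,t)$ such that
\begin{equation}\label{eq:sr}
\int_{s_r}^t\Av_Q\bar m_\tau\,d\tau=\Av_Q\big(u(t,\cdot)-u(s_r,\cdot)\big)=r^2.
\end{equation}
By the uniform continuity of $u$, the supremum of $u(t,\cdot)-u(s_r,\cdot)$ over $Q(x_r,6r)$ vanishes as $r\to0$. So $(s_0,x_r,r)$ is an activated window for some $s_0<s_r$. It also follows, for each large $n$, that $D_r:=\int_{s_r}^t\Av_QI(\tau,\cdot)\,d\tau$ is at most $\Av_QJ_{1/n}$ when $r$ is small. Consequently
\begin{equation}\label{eq:Dr}
\lim_{r\to0}D_r=0.
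\end{equation}
We have $|\nabla\bar m|\leq2\sqrt{\bar mI}$ and $|\nabla w|\leq C/r$. An integration by parts, the Cauchy--Schwarz inequality and \eqref{eq:sr} give, for $\tau\in[s_r,t]$,
\[
|\langle\rho_t\rangle-\langle\rho_\tau\rangle|\leq\frac Cr\int_{s_r}^t\Av_Q|\nabla\bar m_{\tau'}|\,d\tau'\leq C\sqrt{D_r}.
\]
Hence
\begin{equation}\label{eq:mass}
\lim_{r\to0}\ \sup_{s_r\leq\tau\leq t}\big|a(\langle\rho_\tau\rangle)-b\big|=0.
\end{equation}

\medskip
\noindent\textsc{Step 3 -- Most of the odometer comes from good profiles.}
Call $(\tau,m)$ \emph{good} if $\Av_Q|m-\beta|<\eps$, and \emph{bad} otherwise. We claim that there is $c_0>0$ such that, for all small $r$, $\Pi$-a.e.\ bad pair with $s_r<\tau<t$ satisfies
\begin{equation}\label{eq:bad}
c_0\Av_Qm\leq r^2\Av_Q|\nabla\sqrt m|^2 .
\end{equation}
Assume that \eqref{eq:bad} fails, and let $v=\Av_Q\sqrt m$, which is then positive. The Poincar\'e inequality gives $\Av_Q(\sqrt m-v)^2\leq Cc_0\Av_Qm$. If $c_0$ is small, this is at most $2Cc_0v^2$. Thus $m$ vanishes on a fraction at most $2Cc_0$ of $Q$, and $\Av_Q|m-v^2|\leq C\sqrt{c_0}$. Proposition \ref{prop:dichotomy} then gives $\langle|a(\rho_\tau)-v^2|\rangle\leq C\sqrt{c_0}$. By \eqref{eq:level} and \eqref{eq:mass},
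\[
\Av_Q|m-b|\leq C\sqrt{c_0}+\varpi(C\sqrt{c_0})+o_r(1).
\]
For $c_0$ and $r$ small this is less than $\eps/2$, so that $(\tau,m)$ is good. The claim follows, and it yields
\begin{equation}\label{eq:badtotal}
\int_{\{\text{bad},\ s_r<\tau<t\}}\Av_Qm\ \Pi(d\tau,dm)\leq r^2D_r/c_0=o(r^2).
\end{equation}

\medskip
\noindent\textsc{Step 4 -- The last good time.}
Compare \eqref{eq:badtotal} with \eqref{eq:sr}. For small $r$, the good pairs with $s_r<\tau<t$ have positive $\Pi$-measure. Let $s^*$ be the essential supremum of their times.

If $s^*+\eps r^2>t$, Proposition \ref{prop:persistence} gives $\langle m^*\rangle\geq\beta/2$. This is impossible for small $r$, because $\langle m^*\rangle\to m^*(x)=0$.

Otherwise, almost every $(\tau,m')$ with $s^*<\tau<s^*+\eps r^2$ is bad, and satisfies $\langle m'\rangle\geq\beta/2$ by Proposition \ref{prop:persistence}. The left side of \eqref{eq:badtotal} is then at least $2^{-d-1}\beta\eps r^2$, which is again impossible for small $r$. Therefore $\mc J$ is a null set. \qed

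\subsection{Proof of Theorems \ref{thm:hydro} and \ref{thm:transience}}
We first show that activity appears wherever $\rho_0>\rho_J$.

\begin{lemma}\label{lem:seed}
Almost surely, for every rational $t>0$ and every rational cube $Q$ of radius less than $\frac14$, if $u(t,\cdot)=0$ on $Q$ then $\Av_Q\rho_0\leq\rho_J$.
\end{lemma}

\begin{proof}
By \eqref{eq:rates}, $\eta_y\chi_y(\eta)\leq C(\xi_y-\mc L_N\eta_y)$. By Dynkin's formula, $\int_0^tN^{-d}\sum_{y\in NQ}\mc L_N\eta_s(y)\,ds$ vanishes in probability: it is the sum of a term of order $N^{-2}$ and a martingale of variance $O(N^{-d-2})$. If we keep only the settled particles in $NQ$ that are not facilitated, we obtain a jammed configuration, which has at most $(\rho_J+o(1))|NQ|$ particles. In the limit,
\[
\int_0^t\Av_Q\rho_s\,ds\leq t\rho_J+C\Av_Qu(t,\cdot).
\]
If $u(t,\cdot)=0$ on $Q$, then $\rho_s=\rho_0$ on $Q$ for all $s\leq t$, by Lemma \ref{lem:tight}.
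\end{proof}

Let $y\in\T$ satisfy $\rho_0(y)>\rho_c$. By \eqref{eq:seed} and lower semicontinuity, there are $\kappa>0$ and a connected open set $V$ on which $\rho_0\geq\rho_c+\kappa$, such that $V$ contains both $y$ and a rational cube on which $\rho_0>\rho_J$. Let $L=2/a(\rho_c+\kappa)$. Then $\sigma\leq\rho_c+\kappa+La(\sigma)$ for all $\sigma\in[0,2]$. On the part of $(0,T)\times V$ where $u>0$, \eqref{eq:memory} gives
\[
\Delta u=\rho-\rho_0\leq La(\rho)=L\,\partial_tu\quad\text{a.e.}
\]
Both $\Delta u$ and $\partial_tu$ vanish a.e.\ on $\{u=0\}$, since $u(t,\cdot)\in H^2$. So $u$ is a continuous nonnegative supersolution of $L\partial_tu=\Delta u$ on all of $(0,T)\times V$.

By the strong minimum principle (see for instance \cite{Wa}), if $u(t,y)=0$ for some $t\in(0,T)$, then $u=0$ on $(0,t]\times V$. This contradicts Lemma \ref{lem:seed}. Hence $u>0$ on $(0,T]\times\{\rho_0>\rho_c\}$.

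Almost everywhere on $\{u=0\}$ we now have $\rho=\rho_0\leq\rho_c$, and so $a(\rho)=0$. The indicator in \eqref{eq:memory} can be removed, and $\rho$ is a weak solution of \eqref{eq:stefan}.

Let $\rho'$ be another weak solution, and $v(t,\cdot)=\int_0^t(a(\rho_s)-a(\rho'_s))ds$. Then $\Delta v=\rho-\rho'$, and
\[
\frac12\|\nabla v(t,\cdot)\|_{L^2}^2=-\int_0^t\int_\T(\rho_s-\rho'_s)\big(a(\rho_s)-a(\rho'_s)\big)\,ds\leq0 .
\]
So $\rho=\rho'$. The whole sequence $(\rho^N,U^N)$ therefore converges in probability to the continuous path $(\rho,u)$. This proves Theorem \ref{thm:hydro}. Theorem \ref{thm:transience} follows from the uniform convergence of $U^N$ and Lemma \ref{lem:traps}. \qed

\section{Ergodic classes and equivalence of ensembles}\label{sec:ensembles}

\subsection{Thermodynamic functions}
Define the entropies of the two layers by
\[
S(\sigma)=\inf_{\lambda\in\R}\{p(\lambda)-\lambda\sigma\},\qquad S_0(m)=-m\log m-(1-m)\log(1-m).
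\]
We have $|p(\lambda)-\max(\lambda\rho_c,\lambda)|\leq C$. Hence $S$ is finite exactly on $[\rho_c,1]$, where it is concave and continuous. Letting $\lambda\to\infty$ gives $S(1)=-h(\mathbf 1)$, where $\mathbf 1$ is the full configuration. For $\rho\in[\rho_c,2]$ let
\begin{equation}\label{eq:Phi}
\Phi(\rho)=\max\big\{S(\sigma)+S_0(m):\sigma\in[\rho_c,1],\ m\in[0,1],\ \sigma+m=\rho\big\}.
\end{equation}
This function is continuous. We extend it to $[0,\rho_c]$ by the constant $\Phi(\rho_c)$.

\begin{lemma}\label{lem:thermo}
The maximum in \eqref{eq:Phi} is attained only at $m=a(\rho)$. Moreover, the function $\varpi$ in \eqref{eq:level} can be chosen so that, for all $X\in[0,2]$, $\beta,m\in[0,1]$ and $\sigma\in[\rho_c,1]$,
\begin{align}
|\Phi(EX)-E\Phi(X)|&\leq\varpi\big(E|a(X)-\beta|\big),\label{eq:jensen}\\
|m-a(\sigma+m)|&\leq\varpi\big(\Phi(\sigma+m)-S(\sigma)-S_0(m)\big).\label{eq:strict}
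\end{align}
\end{lemma}

\begin{proof}
If $\rho=\rho_c$ or $\rho=2$, there is only one admissible pair. Otherwise take $\lambda$ as in \eqref{eq:a}. For $\sigma+m=\rho$,
\[
S(\sigma)+S_0(m)\leq p(\lambda)+\log(1+e^\lambda)-\lambda\rho,
\]
with equality exactly when $m=a(\rho)$. This proves the first claim, and shows that $\Phi$ is affine on every level set of $a$. The left sides of \eqref{eq:jensen} and \eqref{eq:strict} therefore vanish whenever the arguments of $\varpi$ do. We conclude by compactness.
\end{proof}

\subsection{The class of an active block}
Let $B$ be a cube of side $\ell$. For $\omega\in\mc E_B$, let $m_B=\ell^{-d}|\xi|$ and $\rho_B=\ell^{-d}(|\eta|+|\xi|)$. Let $[\omega]$ be the set of configurations that can be reached from $\omega$ by moves interior to $B$. By \eqref{eq:db}, these \emph{classes} form a partition of $\mc E_B$. A class may consist of a single point. The next proposition shows that, when there are enough mobile particles, it has the largest possible weight on the exponential scale.

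\begin{proposition}[Equivalence of ensembles]\label{prop:class}
Let $\delta,\gamma>0$. If $\ell$ is large enough, every $\omega\in\mc E_B$ with $m_B\geq\delta$ satisfies
\begin{gather}
\pi_B([\omega])\geq\exp\big(\ell^d(\Phi(\rho_B)-\gamma)\big),\label{eq:class1}\\
\pi_B\big(|m_B-a(\rho_B)|>\gamma\ \big|\ [\omega]\big)\leq\gamma.\label{eq:class2}
\end{gather}
\end{proposition}

\begin{proof}
Write $\rho=\rho_B$. For large $\ell$ we have $\rho\geq\rho_c+\delta/2$. If $\rho$ is close enough to $2$, the single term $\pi_B(\omega)$ gives \eqref{eq:class1}, because $\Phi(2)=-h(\mathbf 1)$. We may therefore assume that $a(\rho)\in[2\delta',1-2\delta']$ for some $\delta'=\delta'(\delta,\gamma)>0$. We will choose $\gamma'$ small, then $k$ large, and finally $\ell$ large.

\medskip
\noindent\textsc{Step 1 -- Target patterns.}
From a fixed finite subset of $(\rho_c,1)$, pick $\sigma$ within $\gamma'$ of $\rho-a(\rho)$. The smallest density of a covering of $B_k$ is at most $\rho_c$. So there is $\lambda$ such that the probability $Z_k(\lambda)^{-1}e^{\lambda|\eta|-H_{B_k}(\eta)}$ on these coverings has mean density $\sigma$.

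Call an $n$-tuple $(\eta^1,\dots,\eta^n)$ of coverings of $B_k$ a \emph{target} if $\sum_i|\eta^i|$ is within $n^{2/3}k^d$ of $\sigma nk^d$. By Chebyshev's inequality and \eqref{eq:subadd},
\begin{equation}\label{eq:targets}
\sum_{\text{targets}}\ \prod_ie^{-H_{B_k}(\eta^i)}\geq\tfrac12Z_k(\lambda)^ne^{-\lambda\sigma nk^d-|\lambda|n^{2/3}k^d}\geq e^{nk^d(S(\sigma)-C/k-o_n(1))}.
\end{equation}

\noindent\textsc{Step 2 -- Corridors.}
Place $n$ translates of $B_k$ in $B$, at distance more than $R$ from one another and more than $2R$ from $B^c$, so that they contain all but $C\ell^d/k$ sites of $B$. The \emph{corridors} are the interior sites of $B$ outside these small cubes.

The mobile particles can be rearranged at will. If $C/k\leq\delta/2$, we can let them settle on all vacant corridor sites and keep $g_0\geq\delta\ell^d/2$ of them mobile. A cell which meets a small cube without being contained in it meets the corridors. From now on, any choice of coverings in the small cubes therefore produces a covering of $B$.

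\medskip
\noindent\textsc{Step 3 -- Every target is reached.}
Fix a target. To install $\eta^i$ in the $i$-th small cube, first fill the lower layer of this cube completely. Then lift, one at a time, the particles which do not belong to $\eta^i$. They are facilitated, because every intermediate configuration contains a covering. The operation changes the number of mobile particles by some $\Delta_i\in[-k^d,k^d]$. It is possible if this number is at least $k^d$ before the operation and at most $\ell^d$ after it.

The final number $g_1=g_0+\sum_i\Delta_i$ satisfies
\[
|\ell^{-d}g_1-a(\rho)|\leq\gamma'+C/k+o_\ell(1)\leq\delta'.
\]
We treat the cubes in the following order. If the current number $g$ is at least $g_1$, pick a remaining cube with $\Delta_i\leq0$. Otherwise pick one with $\Delta_i>0$. Such a cube exists, since the remaining $\Delta_i$ add up to $g_1-g$. Then $g$ stays between $\min(g_0,g_1-k^d)\geq k^d$ and $\max(g_0,g_1+k^d)\leq\ell^d$, so all the operations are possible.

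Thus $[\omega]$ contains each target together with all $\binom{\ell^d}{g_1}$ arrangements of the mobile particles. The energy $H_B$ differs from the sum of the energies of the small cubes by at most $C\ell^d/k$. Now \eqref{eq:class1} follows from \eqref{eq:targets}, the continuity of $S$ and $S_0$, and Lemma \ref{lem:thermo}.

\medskip
\noindent\textsc{Step 4 -- Proof of \eqref{eq:class2}.}
For each $\lambda$, the configurations of $\mc E_B$ with $|\eta|=\sigma\ell^d$ and $|\xi|=m\ell^d$ have total weight at most $Z_\ell(\lambda)e^{\ell^d(S_0(m)-\lambda\sigma)}$. There are none unless $\sigma\geq\rho_c-o_\ell(1)$. Finitely many values of $\lambda$ suffice to approximate $S$ uniformly, so this weight is at most
\[
\exp\big(\ell^d(S(\sigma\vee\rho_c)+S_0(m)+o_\ell(1))\big),
\]
uniformly in $(\sigma,m)$. By \eqref{eq:strict}, the configurations with $\rho_B=\rho$ and $|m_B-a(\rho)|>\gamma$ have weight at most $e^{\ell^d(\Phi(\rho)-c_\gamma)}$ for large $\ell$, where $c_\gamma>0$. It remains to apply \eqref{eq:class1} with $c_\gamma/2$ in place of $\gamma$.
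\end{proof}

\section{Proof of Propositions \ref{prop:energy}, \ref{prop:dichotomy} and \ref{prop:persistence}}\label{sec:replacement}

\subsection{Local entropy and Dirichlet estimates}
Let $q$ be a measure on configurations whose marginal $q_\Lambda$ is carried by $\mc E_\Lambda$. For a move $\alpha$ interior to $\Lambda$, let
\[
D_\alpha(q_\Lambda)=\sum_\omega\Big(\sqrt{q_\Lambda(\omega)c_\alpha(\omega)}-\sqrt{q_\Lambda(\omega^\alpha)c_\alpha(\omega^\alpha)}\Big)^2,
\]
and let $\mc D_\Lambda(q)$ be the sum of these terms over all interior moves. By convexity, $D_\alpha(q_\Lambda)$ increases with $\Lambda$.

Fix $x\in\T$ and $r<\frac14$. Let $\Lambda_k$ be the box of center $\lfloor Nx\rfloor$ and radius $\lfloor rN\rfloor+k(R+1)$. Let $K$ be the largest integer with $\Lambda_{K+1}\subset NQ(x,2r)$; it is of order $rN$. The \emph{local free energy} of a probability measure $q$ is
\[
\mc F(q)=\sum_{k=0}^K\theta_k\sum_\omega q_{\Lambda_k}(\omega)\log\frac{q_{\Lambda_k}(\omega)}{\pi_{\Lambda_k}(\omega)},\qquad\theta_k=\frac{2(K+1-k)}{(K+1)(K+2)}.
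\]
The $\theta_k$ add up to $1$, and $|\mc F|\leq CN^d$. The function $\sum_k\theta_k\mathbf 1_{\Lambda_k}$ converges uniformly to the weight $w$ of \eqref{eq:w}.

\begin{proposition}[Local entropy inequality]\label{prop:entropy}
Let $0\leq s<t\leq T$. Let $A'$ be an event determined by the process up to time $s$, on which $\eta_s$ covers $NQ(x,2r)$, and let $A''$ be an event determined by $\omega_t$. Assume that $A=A'\cap A''$ has positive probability, and set $L=\log(\P(A')/\P(A))$. If $q_\tau$ is the law of $\omega_\tau$ given $A$, then for $N$ large enough, depending on $r$,
\[
\mc F(q_t)-\mc F(q_s)+N^2\int_s^t\mc D_{\Lambda_0}(q_\tau)\,d\tau\leq C\,\frac{t-s}{r^2}\,(rN)^d+C_r\big(\sqrt L+L\big)N^{d/2}\log N .
\]
\end{proposition}

\begin{proof}
\textsc{Step 1 -- The conditioned process.}
Let $\psi_\tau(\omega)=\P(A''\mid\omega_\tau=\omega)$. Given $A$, the process on $[s,t]$ is Markov, with rates $N^2c_\alpha(\omega)\psi_\tau(\omega^\alpha)/\psi_\tau(\omega)$. For $s<\tau<t$ put
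\begin{gather*}
y_\alpha(\omega)=q_\tau(\omega)c_\alpha(\omega),\qquad j_\alpha(\omega)=y_\alpha(\omega)\frac{\psi_\tau(\omega^\alpha)}{\psi_\tau(\omega)},\\
\mc R_\alpha=\sum_\omega\Big(j_\alpha\log\frac{j_\alpha}{y_\alpha}-j_\alpha+y_\alpha\Big)(\omega),
\end{gather*}
where $j_\alpha=0$ when $y_\alpha=0$. The backward equation for $\psi$ shows that the derivative of $\sum_\omega q_\tau\log\psi_\tau$ is $N^2\sum_\alpha\mc R_\alpha$. Since $\psi\leq1$, Jensen's inequality gives
\begin{equation}\label{eq:cost}
N^2\int_s^t\sum_\alpha\mc R_\alpha\,d\tau\leq-\sum_\omega q_s\log\psi_s\leq L.
\end{equation}
Each term of $\mc R_\alpha$ is at least $(\sqrt{j_\alpha}-\sqrt{y_\alpha})^2$. By convexity, $\mc R_\alpha$ can only decrease when $j_\alpha$ and $y_\alpha$ are replaced by their marginals.

Fix $k$. Let $g=q_{\tau,\Lambda_k}/\pi_{\Lambda_k}$ and $b_\alpha(\omega)=\log(g(\omega^\alpha)/g(\omega))$. The support of $q_\tau$ does not depend on $\tau\in(s,t)$, so $b_\alpha$ is finite wherever $j_\alpha>0$. The time derivative of the $k$-th inner sum in $\mc F(q_\tau)$ is
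\[
N^2\sum_\alpha\sum_\omega j_\alpha(\omega)b_\alpha(\omega).
\]
We estimate the contribution of each move, dropping the index $\alpha$ from $j,y,b$. We will use Young's inequality
\begin{equation}\label{eq:young}
jb\leq2\big(j\log(j/y)-j+y\big)+2y(e^{b/2}-1).
\end{equation}

\noindent\textsc{Step 2 -- Interior moves.}
Let $\alpha$ be interior to $\Lambda_k$, and pass to marginals on $\Lambda_k$. By \eqref{eq:db}, $y(\omega)e^{b(\omega)/2}=\sqrt{y(\omega)y(\omega^\alpha)}$. Hence \eqref{eq:young} gives
\begin{equation}\label{eq:interior}
\sum_\omega jb\leq2\mc R_\alpha-D_\alpha(q_{\tau,\Lambda_k}).
\end{equation}

\noindent\textsc{Step 3 -- Boundary moves.}
Let $\partial_k$ be the set of moves which modify a site of $\Lambda_k$ but are not interior to $\Lambda_k$. They are interior to $\Lambda_{k+1}$, so the sets $\partial_k$ are disjoint, and $|\partial_k|\leq C(rN)^{d-1}$.

Fix $\alpha\in\partial_k$ and pass to marginals on $\Lambda_{k+1}$. Given $\omega$ on $\Lambda_k$, there are at most two possibilities for $\omega^\alpha$ on $\Lambda_k$. The rates and the energy differences are bounded, so $\sum_\omega ye^b\leq C$. Let $M=8\log N$. By \eqref{eq:young},
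\[
\sum_{b>M}jb\leq2\mc R_\alpha+2e^{-M/2}\sum_\omega ye^b\leq2\mc R_\alpha+CN^{-4}.
\]
The terms with $b<-M$ are nonpositive. For the others, we pair $\omega$ with $\omega^\alpha$ and use $b(\omega^\alpha)=-b(\omega)$. Writing $j^\alpha(\omega)=j(\omega^\alpha)$,
\[
\sum_{|b|\leq M}jb=\sum_{0<b\leq M}(j-j^\alpha)b\leq2\,\big\|\sqrt j-\sqrt{j^\alpha}\big\|_2\ \big\|\sqrt j\,b\,\mathbf 1_{\{0<b\leq M\}}\big\|_2 .
\]
Recall that $\|\sqrt j-\sqrt y\|_2^2\leq\mc R_\alpha$. The first norm is thus at most $D_\alpha(q_{\tau,\Lambda_{k+1}})^{1/2}+2\mc R_\alpha^{1/2}$. Since $b^2\leq2e^b$ for $b>0$, the second is at most $C+M\mc R_\alpha^{1/2}$. As $D_\alpha\leq C$, we obtain
\begin{equation}\label{eq:boundary}
\sum_\omega jb\leq CD_\alpha(q_{\tau,\Lambda_{k+1}})^{1/2}+CM\big(\mc R_\alpha^{1/2}+\mc R_\alpha\big)+CN^{-4}.
\end{equation}

\noindent\textsc{Step 4 -- Averaging over the boxes.}
Let $E_k=\sum_{\alpha\in\partial_k}D_\alpha(q_{\tau,\Lambda_{k+1}})$ and $W_k=\sum_{i>k}\theta_i$. By monotonicity, $\mc D_{\Lambda_i}\geq\mc D_{\Lambda_0}+\sum_{k<i}E_k$, and hence
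\[
\sum_{i=0}^K\theta_i\mc D_{\Lambda_i}(q_\tau)\geq\mc D_{\Lambda_0}(q_\tau)+\sum_{k<K}W_kE_k .
\]
We have $\theta_k^2\leq8W_k/K^2$ for $k<K$, while $\theta_K\leq2/K^2$ and $E_K\leq C|\partial_K|$. The first terms in \eqref{eq:boundary} therefore contribute at most
\[
C\sum_{k=0}^K\theta_k\sqrt{|\partial_k|E_k}\leq\sum_{k<K}W_kE_k+C(rN)^{d-2}.
\]
Combining this with \eqref{eq:interior}, and using $\theta_k\leq2/K$, we get
\[
\frac1{N^2}\frac d{d\tau}\mc F(q_\tau)+\mc D_{\Lambda_0}(q_\tau)\leq C(rN)^{d-2}+2\sum_\alpha\mc R_\alpha+\frac{CM}K\sum_\alpha\big(\mc R_\alpha^{1/2}+\mc R_\alpha\big).
\]
By \eqref{eq:cost} and the Cauchy--Schwarz inequality, $N^2\int_s^t\sum_\alpha\mc R_\alpha^{1/2}d\tau\leq C\sqrt{TL}\,N^{1+d/2}$. Integrating in time ends the proof.
\end{proof}

For the rest of the section, fix a window $(s_0,x,r)$ and its event $A_0$ from \eqref{eq:A0}. For $\tau\geq s_0$ and a function $X(\tau,\omega)$, write
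\[
f_\tau(\omega)=\P(A_0,\ \omega_\tau=\omega),\qquad\mathbf E[X]=\int_{s_0}^T\sum_\omega f_\tau(\omega)X(\tau,\omega)\,d\tau .
\]
Let $\Gamma$ be the box of center $\lfloor Nx\rfloor$ and radius $\lfloor3rN\rfloor$. Apply Proposition \ref{prop:entropy} with radius $3r$, $A'=A_0$, and $A''$ the sure event, so that $L=0$. After multiplying by $\P(A_0)$, we obtain the \emph{local Dirichlet estimate}
\begin{equation}\label{eq:dirichlet}
\int_{s_0}^T\mc D_\Gamma(f_\tau)\,d\tau\leq C_rN^{d-2}.
\end{equation}

\subsection{One-block estimate}
A \emph{block} is a translate of $B_\ell$ by a vector of $\ell\Z^d$, in coordinates centered at $\lfloor Nx\rfloor$. We write $\Av_B$ for the average over the blocks contained in $NQ(x,2r)$. Besides the usual statement, we need an upper bound on the probability of the observed configuration. Let $C_1=\|h\|_\infty+\|\Phi\|_\infty$. For $\delta>0$ and a box $\Lambda\subset NQ(x,2r)$, set
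\[
Y^\delta_\Lambda(\tau,\omega)=\log\frac{f_{\tau,\Lambda}(\omega)}{\pi_\Lambda(\omega)}+\ell^d\sum_{B\subset\Lambda}\Big(\Phi(\rho_B)-C_1\mathbf 1_{\{m_B<\delta\}}\Big).
\]

\begin{lemma}\label{lem:oneblock}
For every $\delta>0$,
\begin{gather}
\lim_{\ell\to\infty}\limsup_{N\to\infty}\ \mathbf E\Big[\Av_Bm_B\,|m_B-a(\rho_B)|\Big]=0,\label{eq:ob1}\\
\lim_{\ell\to\infty}\limsup_{N\to\infty}\ \sup_\Lambda N^{-d}\,\mathbf E\big[(Y_\Lambda^\delta)_+\big]=0.\label{eq:ob2}
\end{gather}
\end{lemma}

\begin{proof}
We drop the index $\tau$. Order the blocks contained in $\Lambda$, and let $B^-$ be the union of those which precede $B$. On $B^-\cup B$ define
\[
\hat f(\omega_{B^-},\omega_B)=f_{B^-\cup B}\big(\{\omega_{B^-}\}\times[\omega_B]\big)\ \pi_B\big(\omega_B\mid[\omega_B]\big).
\]
For fixed $\ell$ there are finitely many classes, and the interior dynamics is irreducible and reversible on each of them. Their Poincar\'e inequalities give
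\[
\|f_{B^-\cup B}-\hat f\|_1^2\leq4\,\big\|f_{B^-\cup B}^{1/2}-\hat f^{1/2}\big\|_2^2\leq C_\ell\sum_{\alpha\text{ interior to }B}D_\alpha(f_\Gamma).
\]
By \eqref{eq:dirichlet} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:TV}
\int_{s_0}^T\sum_{B\subset\Lambda}\|f_{B^-\cup B}-\hat f\|_1\,d\tau\leq C_{r,\ell}N^{d-1}.
\end{equation}
Together with \eqref{eq:class2}, in which $\delta$ and $\gamma$ are arbitrary, this proves \eqref{eq:ob1}.

We turn to \eqref{eq:ob2}. The total mass of $f$ is at most $1$, so $f_\Lambda(\omega)\leq\prod_Bf(\omega_B\mid\omega_{B^-})$. Also $|H_\Lambda-\sum_BH_B|\leq CN^d(1/\ell+\ell/N)$. It is therefore enough to bound
\[
\sum_B\bigg(\log\frac{f(\omega_B\mid\omega_{B^-})}{\pi_B(\omega_B)}+\ell^d\Phi(\rho_B)-C_1\ell^d\mathbf 1_{\{m_B<\delta\}}\bigg).
\]
Each term is at most $C_1\ell^d$, and is nonpositive if $m_B<\delta$. Suppose that $m_B\geq\delta$ and $f_{B^-\cup B}(\omega)\leq2\hat f(\omega)$. Then $f(\omega_B\mid\omega_{B^-})\leq2\pi_B(\omega_B)/\pi_B([\omega_B])$, and by \eqref{eq:class1} the term is at most $\log2+\gamma\ell^d$ for large $\ell$. Finally, the event $\{f_{B^-\cup B}>2\hat f\}$ has $f$-measure at most $2\|f_{B^-\cup B}-\hat f\|_1$, and its contribution is negligible by \eqref{eq:TV}. Since $\gamma$ is arbitrary, \eqref{eq:ob2} follows.
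\end{proof}

\subsection{Two-blocks estimate}
Only the upper layer is involved here, and the argument is the standard one for symmetric exclusion \cite[Chapter 5]{KL}.

\begin{lemma}\label{lem:twoblocks}
Let $\kappa<r/4$. For large $N$ and all $z\in\ell\Z^d$ with $|z|\leq2\kappa N$,
\[
\mathbf E\Big[\Av_B(m_B-m_{B+z})^2\Big]\leq C_r(\ell^{-d}+\kappa).
\]
\end{lemma}

\begin{proof}
Assume $z\neq0$. The square is the average over $y\in B$ of $(m_B-m_{B+z})(\xi_y-\xi_{y+z})$. Exchanging $\xi_y$ and $\xi_{y+z}$ reverses the sign of the second factor, and changes the first by at most $2\ell^{-d}$. The integral of this product against $f_\tau$ is thus at most $\ell^{-d}+\|f_\Gamma^{1/2}-(f_\Gamma^{y,y+z})^{1/2}\|_2$, where $f_\Gamma^{y,y+z}$ is the image of $f_{\tau,\Gamma}$ under the exchange.

The exchange is a product of nearest neighbor exchanges along a path of length at most $d|z|$, each used at most twice. The norm is therefore at most $2\sum_\alpha D_\alpha(f_{\tau,\Gamma})^{1/2}$, where the sum runs over the path. We use translates of a single path, average over $y$ and $B$, and apply the Cauchy--Schwarz inequality. The result is at most $C_r|z|(N^{-d}\mc D_\Gamma(f_\tau))^{1/2}$, and we conclude by \eqref{eq:dirichlet}.
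\end{proof}

For $g\in\mc M$, write $g^\kappa(y)=\Av_{Q(y,\kappa)}g$. By Lemma \ref{lem:twoblocks}, we may replace $m_B$ by $(m^N_\tau)^\kappa(y)$ for the blocks $B$ in $NQ(y,\kappa)$. The error vanishes in mean when $N\to\infty$, then $\kappa\to0$, and then $\ell\to\infty$.

\subsection{Proof of Proposition \ref{prop:energy}}
Fix a direction $i$, and smooth functions $G_1,\dots,G_n$ supported in the interior of $Q(x,2r)$. Let
\[
\Psi_k(m)=\int_\T(\partial_iG_k-G_k^2)\,m .
\]
Let $\phi_1,\dots,\phi_n$ be smooth nonnegative functions of $(\Psi_1,\dots,\Psi_n)(m^N)$ with sum $1$. A nearest neighbor exchange modifies them by $O(N^{-d-1})$. Summing by parts,
\[
\int_\T m^N\partial_iG_k=N^{1-d}\sum_yG_k(y/N)(\xi_y-\xi_{y+e_i})+o(1).
\]
Multiply by $\phi_k$ and integrate against $f=f_{\tau,\Gamma}$. In the term of the bond $\alpha=\{y,y+e_i\}$, a change of variables replaces $f$ by $\frac12(f-f^\alpha)$, where $f^\alpha(\omega)=f(\omega^\alpha)$. The total error is $o(1)$. Moreover,
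\[
\tfrac N2|G_k|\,|\xi_y-\xi_{y+e_i}|\,|f-f^\alpha|\leq N^2\big(\sqrt f-\sqrt{f^\alpha}\big)^2+\tfrac18G_k^2(\xi_y+\xi_{y+e_i})(f+f^\alpha).
\]
Summing and using \eqref{eq:dirichlet}, we get $\mathbf E[\sum_k\phi_k\Psi_k(m^N)]\leq C_r+o(1)$. The $\phi_k$ can be chosen so that $\sum_k\phi_k\Psi_k$ is uniformly as close as we like to $\max_k\Psi_k$. In the limit,
\[
\E\bigg[\mathbf e\int_{\{\tau>s_0\}}\max_k\Psi_k(m)\,\Pi(d\tau,dm)\bigg]\leq C_r .
\]
Let $(G_k)$ run through a $C^1$-dense sequence starting with $0$. Then $\sup_k\Psi_k(m)=\int_{Q(x,2r)}|\partial_i\sqrt m|^2$, with the value $+\infty$ if this derivative is not in $L^2$. Monotone convergence and \eqref{eq:activated} end the proof. \qed

\subsection{Proof of Proposition \ref{prop:dichotomy}}
For $y\in Q(x,r)$, let $X(y)$ be the average of $|a(\rho_B)-(m^N)^\kappa(y)|$ over the blocks in $NQ(y,\kappa)$. By \eqref{eq:ob1} and Lemma \ref{lem:twoblocks}, $\mathbf E[\int_{Q(x,r)}(m^N)^\kappa X]$ vanishes when $N\to\infty$, then $\kappa\to0$, and then $\ell\to\infty$. By \eqref{eq:level},
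\[
\big|a((\rho^N)^\kappa)-(m^N)^\kappa\big|\leq\varpi(X)+o_N(1).
\]
For fixed $\kappa$, the map $g\mapsto g^\kappa$ is continuous from $\mc M$ to $C(\T)$. Letting $N\to\infty$, we obtain
\[
\lim_{\kappa\to0}\E\bigg[\mathbf e\int_{\{\tau>s_0\}}\int_{Q(x,r)}m^\kappa\,|m^\kappa-a(\rho_\tau^\kappa)|\,dy\ \Pi(d\tau,dm)\bigg]=0.
\]
Since $g^\kappa\to g$ in $L^1$, the same expression without $\kappa$ is zero. We conclude by \eqref{eq:activated}. \qed

\subsection{Proof of Proposition \ref{prop:persistence}}
We show that the opposite behavior would raise the local free energy faster than Proposition \ref{prop:entropy} allows. Below, $o_\eps(1)$ denotes a quantity bounded by a function of $\eps$, $\delta$ and the rule alone, which vanishes as $\eps\to0$. We write $\langle\cdot\rangle=\langle\cdot\rangle_{x,r}$.

\medskip
\noindent\textsc{Step 1 -- Conditioning on a loss of activity.}
Suppose that the statement fails with positive probability for some window and some $\beta\in[\delta,1]$. Consider the events
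\[
A'=A_0\cap\Big\{\Av_{Q(x,2r)}|(m_s^N)^\kappa-\beta|<\eps\Big\},\qquad A''=\big\{\langle m^N_t\rangle<\beta/2\big\},\qquad A=A'\cap A''.
\]
The conditions on the two profiles are open in $\mc M$, and $m^\kappa\to m$ in $L^1$. By \eqref{eq:activated}, the portmanteau theorem and Fatou's lemma,
\[
\liminf_{\kappa\to0}\liminf_{N\to\infty}\iint_{s_0<s<t<T\wedge(s+\eps r^2)}\P(A)\,ds\,dt>0.
\]
By a diagonal argument and Markov's inequality, we can choose sequences $N\to\infty$, $\kappa\to0$, $\ell\to\infty$ with $\ell/(\kappa N)\to0$, and times $s<t<s+\eps r^2$ depending on $N$, with two properties. First, $\P(A)\geq p_0$ for some $p_0>0$. Second, the random variables
\begin{equation}\label{eq:errors}
\Av_Bm_B|m_B-a(\rho_B)|,\qquad\Av_B\big|m_B-(m^N_s)^\kappa(x_B)\big|,\qquad N^{-d}\sum_k\theta_k\big(Y^{\delta/2}_{\Lambda_k}\big)_+,
\end{equation}
evaluated at time $s$, have vanishing integrals over $A_0$. Here $x_B\in\T$ is the position of the block $B$. The second property comes from Lemmas \ref{lem:oneblock} and \ref{lem:twoblocks}.

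Let $\E_A$ be the expectation given $A$, and $q_\tau$ the law of $\omega_\tau$ given $A$. The variables \eqref{eq:errors} also vanish in mean under $\E_A$. Passing to a subsequence, we may assume that
\[
\E_A\langle\rho^N_s\rangle\to\bar\rho,\qquad\E_A\langle\rho^N_t-m^N_t\rangle\to\sigma',\qquad\E_A\langle m^N_t\rangle\to m'.
\]
By the definition of $A''$, we have $m'\leq\beta/2$. Mollify $w$ at scale $r\sqrt\eps$ and use the result as a test function in \eqref{eq:dynkin}. Since $t-s<\eps r^2$, this gives
\begin{equation}\label{eq:masschange}
|\sigma'+m'-\bar\rho|\leq C\sqrt\eps .
\end{equation}
Let $\mc V=\sum_k\theta_k|\Lambda_k|$, which is at least $(rN)^d$.

\medskip
\noindent\textsc{Step 2 -- The free energy at time $s$.}
Choose a block $\mathbf B$ independently of the process, with probability proportional to $\sum_k\theta_k\mathbf 1_{\{B\subset\Lambda_k\}}$. Let $X=\rho_{\mathbf B}(\omega_s)$. Then $\E_AX\to\bar\rho$. The law of $\mathbf B$ is at most $C$ times the uniform law, so the definition of $A'$ and \eqref{eq:errors} give $\E_A|m_{\mathbf B}-\beta|\leq C\eps+o(1)$. As $\beta\geq\delta$, it follows that
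\[
\E_A\mathbf 1_{\{m_{\mathbf B}<\delta/2\}}+\E_A|a(X)-\beta|\leq C\eps/\delta+o(1).
\]
By \eqref{eq:level} and \eqref{eq:jensen},
\begin{equation}\label{eq:start}
a(\bar\rho)=\beta+o_\eps(1),\qquad\liminf\E_A\Phi(X)\geq\Phi(\bar\rho)-o_\eps(1).
\end{equation}
We have $q_s\leq f_s/p_0$. The last variable in \eqref{eq:errors} therefore controls $\mc F(q_s)$ from above, and
\begin{equation}\label{eq:Fs}
\limsup\frac{\mc F(q_s)}{\mc V}\leq\limsup\E_A\Big[-\Phi(X)+C_1\mathbf 1_{\{m_{\mathbf B}<\delta/2\}}\Big]\leq-\Phi(\bar\rho)+o_\eps(1).
\end{equation}

\medskip
\noindent\textsc{Step 3 -- The free energy at time $t$.}
Let $\lambda,\lambda'\in\R$. The relative entropy of $q_{t,\Lambda_k}$ with respect to the probability on $\mc E_{\Lambda_k}$ proportional to $\pi_{\Lambda_k}e^{\lambda|\eta|+\lambda'|\xi|}$ is nonnegative. Averaging over $k$,
\[
\liminf\frac{\mc F(q_t)}{\mc V}\geq\lambda\sigma'-p(\lambda)+\lambda'm'-\log(1+e^{\lambda'}).
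\]
The left side is finite. Optimizing over $\lambda$ and $\lambda'$, we find that $\sigma'\geq\rho_c$ and
\begin{equation}\label{eq:Ft}
\liminf\frac{\mc F(q_t)}{\mc V}\geq-S(\sigma')-S_0(m').
\end{equation}

\medskip
\noindent\textsc{Step 4 -- Conclusion.}
Proposition \ref{prop:entropy} applies with $L\leq\log(1/p_0)$, and gives $\mc F(q_t)-\mc F(q_s)\leq(C\eps+o(1))\mc V$. Combine this with \eqref{eq:Fs}, \eqref{eq:Ft}, \eqref{eq:masschange} and the uniform continuity of $\Phi$. We obtain
\[
S(\sigma')+S_0(m')\geq\Phi(\sigma'+m')-o_\eps(1).
\]
By \eqref{eq:strict}, $m'=a(\sigma'+m')+o_\eps(1)$. By \eqref{eq:masschange} and \eqref{eq:start}, it follows that $m'=\beta+o_\eps(1)$. This error depends neither on the window, nor on $\beta$, nor on $p_0$. If $\eps=\eps(\delta)$ is chosen so that it is less than $\delta/2$, we contradict $m'\leq\beta/2$. \qed

\end{document}
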